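\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title[Diameter of a boundary-penalized random walk]{The diameter of random walk penalized by the boundary of its trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simple random walk on $\Z^d$, $d\ge3$, reweighted by a factor $e^{-\beta}$ for each boundary vertex of its trace.
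We prove that for every $\beta>0$ the diameter of the trace after $n$ steps is of order $(n/\beta)^{1/(d+1)}$, as conjectured by Berestycki and Yadin.
We show that beyond this scale the diameter has an exponential tail with rate of order $\beta$.
The same results hold for the walk conditioned on the event that independent Bernoulli percolation does not enlarge its trace.
The proof cuts away thin parts of the trace, repairs the cut by superposing clusters whose cost is controlled by the boundary, and reassembles the pieces by subadditivity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

Run the simple random walk on $\Z^d$ for $n$ steps, and multiply the probability of each path by $e^{-\beta}$ for every vertex on the inner boundary of its trace.
How far does the resulting polymer spread?
Staying in a cube of side $L$ has probability about $\exp(-cn/L^2)$, and the boundary of the cube costs $\exp(-c\beta L^{d-1})$.
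These two effects balance at
\[ L=L(n,\beta):=(n/\beta)^{1/(d+1)}. \]
The model was introduced by Berestycki and Yadin \cite{BY}.
For $d=2$ they proved that the diameter of the trace is of order $L$.
For $d\ge3$ they proved that the diameter is at least $cL$ and the volume is at most $CL^d$, and they conjectured that the diameter is again of order $L$.
(See \cite[Theorem 1.1]{BY} and the discussion following it.)
In this paper we prove the conjecture.

The difficulty is as follows.
The logarithm of the partition function is of order $-\beta L^{d-1}$, which shows that the boundary, and hence the diameter, is at most $CL^{d-1}$.
This is sharp if $d=2$, and we know of no better bound in the literature if $d\ge3$.
A filament of length $D$ costs only $\exp(-C\beta D)$, so even the exact leading term of the free energy would not exclude filaments with $L\ll D\ll L^{d-1}$.

Several related problems have been studied.
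Biskup and Procaccia \cite{BP} identified a limit shape for a planar variant, letting first the time and then $\beta$ tend to infinity.
Asselah and Schapira \cite{AS} studied how a transient walk folds in order to reduce its range or the boundary of its range.
If the \emph{volume} of the trace is penalized, confinement is due to Bolthausen \cite{Bo} for $d=2$, and to Berestycki--Cerf \cite{BC} and Ding--Fukushima--Sun--Xu \cite{DFSX} for $d\ge3$.
In that model, deleting a part of the path never increases the penalty.
Here it may increase the penalty by a volume-order amount, because it creates holes.

Our approach has points in common with Okamura's study \cite{O} of the union of the trace with percolation clusters.
Two ideas drive that paper: the size of such a union is subadditive when the path is split into pieces, and the effect of superposing clusters on the trace can be charged to its inner boundary.
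We also use subadditivity, and our repair of the trace loosely resembles the second idea.
We delete a thin part of the trace and cover the damaged region by superposing unions of cubes, at a cost bounded by the boundary of that region.
What remains can be traversed by a family of loops, which may be far from each other.
By subadditivity we may translate them and concatenate them into one path.
In this way the weight of paths with a long filament is compared with the partition function itself, with an error that is small relative to the filament.

\subsection{Framework and Notation}

Throughout, $d\ge3$ and $\beta\ge\beta_0>0$.
\emph{The constants $c,C,C_0,C_1$ depend only on $d$ and $\beta_0$, and $n$ is assumed to be large in terms of $d,\beta_0,\beta$.}

Distances and diameters are taken in the supremum norm $|\cdot|$, and $B(x,s):=\{y\in\Z^d:|y-x|\le s\}$.
Connectedness refers to nearest neighbors.
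For a finite set $A\subset\Z^d$ and $x\in A$, let $e_A(x)$ be the number of neighbors of $x$ outside $A$, and let $\partial A:=\{x\in A:e_A(x)>0\}$.
The \emph{energy} $H$ is either of the two functions
\[ H(A)=|\partial A|=\sum_{x\in A}\min\{e_A(x),1\}\qquad\text{or}\qquad H(A)=\sum_{x\in A}e_A(x). \]
We call these the vertex case and the edge case, and treat them together.

A nearest-neighbor path $\omega=(\omega_0,\dots,\omega_k)$ has \emph{length} $k$, \emph{trace} $[\omega]:=\{\omega_0,\dots,\omega_k\}$ and \emph{weight} $\mu(\omega):=(2d)^{-k}$.
It is a \emph{loop} if $\omega_0=\omega_k$.
The weight of a set of paths is the sum of their weights.
Let $\E^x$ be the expectation for the simple random walk started at $x$, and let $R_n$ be its trace up to time $n$.

\begin{Def}[Penalized walk]
Let $Z_n:=\E^0[\exp(-\beta H(R_n))]$.
For a path $\omega$ of length $n$ starting at $0$, let
\[ Q_n(\omega):=Z_n^{-1}\mu(\omega)\exp(-\beta H([\omega])). \]
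\end{Def}

The energy is translation invariant and satisfies $H(A\cup A')\le H(A)+H(A')$.
Hence, by the Markov property,
\begin{equation}\label{super}
Z_{m+n}\ge Z_mZ_n .
\end{equation}

\subsection{Results for the diameter}

\begin{Thm}[Tail of the diameter]\label{tail}
There are $c,C>0$ such that for all large $n$ and all integers $D$ with $CL\le D\le n$,
\[ e^{-C\beta D}\le Q_n(\diam R_n\ge D)\le e^{-c\beta D}. \]
\end{Thm}

The upper bound is the main result.
With an easier estimate for the volume, it shows that the trace fills a positive fraction of a cube which contains it.

\begin{Thm}[Condensation]\label{cond}
There are $c,C>0$ such that for all large $n$,
\[ Q_n\left(cL\le\diam R_n\le CL\ \text{ and }\ cL^d\le|R_n|\le CL^d\right)\ge1-e^{-c\beta L}. \]
\end{Thm}

In \cite{BY} the walk runs in continuous time and crosses each edge at rate one.
Let $\widetilde R_t$ be its trace up to time $t$, and let $\widetilde Q_t$ be its law reweighted by $\exp(-\beta|\partial\widetilde R_t|)$.

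\begin{Cor}[The conjecture of Berestycki and Yadin]\label{conj}
There are $c,C>0$, depending only on $d$ and $\beta_0$, such that for every $\beta\ge\beta_0$,
\[ \lim_{t\to\infty}\widetilde Q_t\left(c(t/\beta)^{1/(d+1)}\le\diam\widetilde R_t\le C(t/\beta)^{1/(d+1)}\right)=1. \]
\end{Cor}

\subsection{Unions with percolation}

Take Bernoulli bond percolation with parameter $p\in(0,1)$, independent of the walk.
As in \cite{O}, let $U_n$ be the number of vertices in the union of the open clusters which meet $R_n$.
Then $U_n=|R_n|$ if and only if every edge leaving $R_n$ is closed.
So the law of the walk given this event is $Q_n$ in the edge case, with $\beta=-\log(1-p)$, and Theorem \ref{cond} gives the following.

\begin{Cor}
For each $p\in(0,1)$, conditionally on $U_n=|R_n|$, the diameter of $R_n$ lies between two positive multiples of $n^{1/(d+1)}$ with probability tending to one.
\end{Cor}

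\subsection{Organization of paper}

Section 2 constructs the clusters which we superpose on the trace.
In Section 3 we show that every path of large diameter and moderate boundary has a \emph{thin part}.
In Section 4 we cut out this part and repair the trace.
In Section 5 we reassemble the pieces and deduce that thin parts are unlikely.
Section 6 completes the proofs.

\section{Enlargements of the trace}

Suppose that a path $\omega$ visits $x$ and that $\gamma$ is a loop at $x$.
We may \emph{insert} $\gamma$ into $\omega$ at the first visit to $x$.
This multiplies the weights and unites the traces.
If $x$ and the length of $\gamma$ are prescribed, the resulting path determines both $\omega$ and $\gamma$.

\begin{Lem}[Filling a cube]\label{cube}
For every integer $s\ge0$ there is a set $\mathcal L_s$ of loops at $0$, all with trace $B(0,s)$ and with a common length $\ell(s)\le Cs^d\log(s+2)$, such that $\mu(\mathcal L_s)\ge\exp(-Cs^{d-1})$.
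\end{Lem}

\begin{proof}
For $s=0$ take the trivial loop. Let $s\ge1$.

We first claim that for $u\ge1$ and $y\in B(0,u)$ there is a set of loops at $y$ which cover $B(0,u)$, stay in $B(0,2u)$, have a common length at most $Cu^d\log(u+1)$, and have total weight at least $\exp(-Cu^{d-2}\log(u+1))$.
Let $\varphi(z):=\prod_i\cos(\pi z_i/(4u+2))$, and consider the walk on $B(0,2u)$ with conductances $\varphi(z)\varphi(z')$.
These are at most $1$, and at least $c$ on $B(0,u)$.
Since $d\ge3$, effective resistances inside a cube are bounded by a constant.
By the commute time identity and Matthews' bound (see \cite{LP}), this walk covers $B(0,u)$ and returns to $y$ within $Cu^d\log(u+1)$ steps with probability at least $1/2$.
The weight of a loop of length $k$ equals its probability for this walk times $\cos^k(\pi/(4u+2))$.
Choosing the most likely length proves the claim.

For $j\ge0$, cover $\{x:2^j\le s+1-|x|<2^{j+1}\}$ by at most $Cs^{d-1}2^{-j(d-1)}$ cubes of radius $\lfloor2^{j-2}\rfloor$ centered in this set.
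The doubled cubes lie in $B(0,s)$.
Order all the cubes so that the first contains $0$ and each later one meets or is adjacent to an earlier one.
Starting from the trivial loop, insert successively the loops given by the claim, using one extra step in each direction for an adjacent cube, and the trivial loop for a cube of radius $0$.
The logarithm of the total weight is at least $-Cs^{d-1}\sum_j(j+1)2^{-j}$.
The length is at most $Cs^{d-1}\sum_{2^j\le s+1}(j+1)2^j$.
\end{proof}

The next bound is essentially the lower bound on the partition function in \cite{BY}.

\begin{Cor}\label{Zlow}
If $r\ge1$ and $0\le m\le\beta r^{d+1}$, then $Z_m\ge\exp(-C\beta r^{d-1})$.
\end{Cor}

\begin{proof}
Let $s:=\lceil(m/\beta)^{1/(d+1)}\rceil\le2r$.
If $s$ exceeds a suitable constant, then $\ell(s)\le m$.
Follow a loop of $\mathcal L_s$ and then stay in $B(0,s)$.
This has probability at least $\exp(-Cs^{d-1}-Cm/s^2)$, and the energy is at most $Cs^{d-1}$.
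Otherwise $m\le C\beta$, and we use the path which oscillates along one edge.
\end{proof}

\begin{Def}[Frames]
A \emph{frame} is a finite connected set $\Sigma\subset\Z^d$ with a function $\rho:\Sigma\to\{0,1,\dots\}$.
Its \emph{body} and its \emph{size} are
\[ W(\Sigma):=\bigcup_{x\in\Sigma}B(x,\rho(x)),\qquad \|\Sigma\|:=\sum_{x\in\Sigma}(1+\rho(x))^{d-1}. \]
\end{Def}

Clearly $H(W(\Sigma))\le C\|\Sigma\|$.
A connected union of frames is a frame if we use the largest radius at each point.
There are at most $C^j$ connected sets of $j$ points containing a given point.
Hence the number of lists of at most $q$ frames, each meeting $B(0,n)$, with total size at most $\Lambda$, is at most
\begin{equation}\label{count}
n^{Cq}e^{C\Lambda}.
\end{equation}

A \emph{grid of mesh $w$} is a set $G=\{x\in\Z^d:x_i\equiv u_i\bmod w\text{ for some }i\}$, where $u\in\Z^d$.
We will use the relative isoperimetric inequality: for a cube $\Delta$ of side $s$,
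\begin{equation}\label{iso}
|A\cap\Delta|\le|\Delta|/2\quad\Longrightarrow\quad|A\cap\Delta|\le Cs\,|\partial A\cap\Delta|.
\end{equation}
The following is a version of Gustin's boxing inequality \cite{Gu}.

\begin{Lem}\label{frame}
Let $A$ be a nonempty finite connected set and $G$ a grid of mesh $w$.
There is a frame $\Sigma$ meeting $A$ such that $A\subset W(\Sigma)$, $A\cap G\subset\Sigma$, and
\[ \|\Sigma\|\le C\left(|\partial A|+|A|/w\right),\qquad |W(\Sigma)|+\sum_{x\in\Sigma}\rho(x)^d\le C|A|. \]
\end{Lem}

\begin{proof}
For $x\in A$ let $s_x$ be the least integer $s\ge1$ such that $A$ fills at most half of $B(x,s)$.
By minimality and \eqref{iso},
\[ |A\cap B(x,s_x)|\ge cs_x^d,\qquad|\partial A\cap B(x,s_x)|\ge cs_x^{d-1}. \]
Selecting greedily by decreasing radius, we obtain disjoint cubes $B(x_i,s_i)$ from this family such that each point of $A$ is within distance $2s_i$ of some $x_i$.
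Thus $\sum s_i^d\le C|A|$ and $\sum s_i^{d-1}\le C|\partial A|$.

Let $\Delta_i:=B(x_i,3s_i)$, and discard each $\Delta_i$ which is contained in another.
Adjacent points of $A$ lie in a common $\Delta_i$, so the intersection graph of these cubes is connected.
If two of them meet, so do their boundaries.
Indeed, $\partial\Delta_i$ is connected and contains both a point of $\Delta_j$ and a corner outside $\Delta_j$.

Let $\Sigma$ be the union over $i$ of $\partial\Delta_i$, $\Delta_i\cap G$, and a segment from $x_i$ to $\partial\Delta_i$.
Put $\rho(x_i):=3s_i$, and $\rho:=0$ elsewhere.
Then $\Sigma$ is connected and $W(\Sigma)=\bigcup_i\Delta_i$.
The bounds follow from $|\Delta_i\cap G|\le Cs_i^{d-1}(1+s_i/w)$.
\end{proof}

For a nonempty finite set $W$, let $N_W$ be the total number of visits of the simple random walk to $W$.
The Green function bound gives $\sup_x\E^x[N_W]\le C|W|^{2/d}$.
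By the strong Markov property (Khas'minskii's argument),
\begin{equation}\label{khas}
\sup_x\E^x\left[\exp\left(c|W|^{-2/d}N_W\right)\right]\le2.
\end{equation}

\begin{Prop}\label{apriori}
There is $C_0\ge2$ such that $Q_n(H(R_n)\ge u)\le e^{-\beta u/2}$ for $u\ge C_0L^{d-1}$.
Moreover, $Q_n(|R_n|\le cL^d)\le\exp(-c\beta L^{d-1})$.
\end{Prop}

\begin{proof}
Corollary \ref{Zlow} gives $Z_n\ge\exp(-C\beta L^{d-1})$, which implies the first assertion.
Suppose that $H(R_n)\le C_0L^{d-1}$ and $|R_n|\le\kappa L^d$.
By Lemma \ref{frame} with $w=|R_n|$, the trace lies in the body $W$ of a frame of size at most $CL^{d-1}$, with $|W|\le C\kappa L^d$.
By \eqref{count} and \eqref{khas}, the simple random walk does this with probability at most $\exp(CL^{d-1}-c\kappa^{-2/d}\beta L^{d-1})$.
Take $\kappa$ small and divide by $Z_n$.
\end{proof}

\section{Thin parts of the trace}

This section is deterministic.
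It adapts the nucleation and truncation arguments used to bound perimeter minimizers (see \cite[Chapter 29]{M}).
For a path $\omega$ of length $n$ with trace $R$, and $X\subset\Z^d$, let
\[ \sP(X):=|\partial R\cap X|,\qquad\sV(X):=|R\cap X|,\qquad\sT(X):=|\{0\le i\le n:\omega_i\in X\}|. \]
These are the boundary, the volume and the time in $X$. Note that $\sP\le\sV\le\sT$.

Let $\epsilon,\delta\in(0,2^{-d})$ be small constants, to be chosen in Section 5.
\emph{Until then $c$ and $C$ do not depend on $\epsilon$ or $\delta$, and $C_*$ denotes a constant which may.}
Put $J:=8(d+2)$, $r_0:=C_0L/\epsilon$, and
\[ r_k:=2^{-k}r_0,\qquad\theta_k:=\frac{2^{1-k/2}}{\epsilon}+\left(\frac{L}{r_k^{d-1}}\right)^{1/(2d)},\qquad t_k:=1+(2J+1)\sum_{j<k}\theta_j. \]
We call $r_k$ a \emph{scale} if $r_k^{d-1}\ge L$.
Every scale is at least a fixed positive power of $n$.
Summing two geometric series, we see that $t_{k+1}\le C_*$ whenever $r_k$ is a scale.

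A \emph{system of order $k$} is a family of pairs $(x_a,s_a)$, with centers $x_a\in R$ and sizes $s_a\in\{2^{-j/2}r_0:0\le j\le k\}$, such that $\omega_0$ and $\omega_n$ are centers and each size occurs at most $K$ times.
Here $K=K(d,\delta)$ is fixed in the proof below.
A system satisfies
\begin{equation}\label{sums}
\sum_as_a\le C_*L,\qquad\sum_as_a^{1/d}\le C_*L^{1/d},\qquad\sum_{a':\,s_{a'}\le s_a}s_{a'}\le C_*s_a,\qquad\theta_ks_a\ge\frac{2r_k}{\epsilon}.
\end{equation}
Given a system, let $X(t):=\Z^d\setminus\bigcup_aB(x_a,ts_a)$.

\begin{Def}[Thin part]\label{thin}
The path has a \emph{thin part at scale} $r=r_k$ if there are a system of order $k$ and $t\in[t_k,t_{k+1}]$ such that $X:=X(t)$ and $X':=X(t+2\theta_k)$ satisfy
\begin{gather}
\sP(X)\le r^{d-1},\qquad\sV(X)\le\delta r^d,\qquad\sT(X)\le\epsilon\beta r^{d+1},\label{T1}\\
\sT(X')\ge r^{-1/8}\,\sT(X),\label{T2}\\
\sP(X')\ge(r/2)^{d-1}\quad\text{or}\quad\sT(X')\ge\epsilon\beta(r/2)^{d+1}.\label{T3}
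\end{gather}
\end{Def}

\begin{Prop}\label{exist}
If $D\ge C_*L$, then every path with $|\partial R|\le C_0L^{d-1}$ and $\diam R\ge D$ has a thin part at some scale $r$ with $r^{d-1}\ge D/2$.
\end{Prop}

\begin{proof}
Suppose that there is no such thin part.
We enlarge a system step by step so that
\begin{equation}\label{ind}
\sP(X(t_k))\le r_k^{d-1},\qquad\sV(X(t_k))\le r_k^d,\qquad\sT(X(t_k))\le\epsilon\beta r_k^{d+1}.
\end{equation}
For $k=0$ take the two centers $\omega_0,\omega_n$ with size $r_0$.
Then \eqref{ind} holds by the choice of $r_0$ and the inequality $|R|\le|\partial R|^{d/(d-1)}$.

Assume \eqref{ind} for some $k$ with $r_k^{d-1}\ge D/2$, and write $r=r_k$.
Partition $\Z^d$ into cubes of side $s:=\lfloor c\delta r\rfloor$.
Among those contained in $X(t_k)$, at most $C\delta^{-d}$ are more than half filled by $R$.
We take $K$ to exceed this number by two.
In each of these cubes add a center with size $2^{-k/2}r_0\ge s$.
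For the new system let
\[ X_j:=X(t_k+(2j+1)\theta_k),\qquad0\le j\le J. \]
Since $\theta_ks_a\ge s$, each cube of the partition which meets $X_0$ is contained in the old set $X(t_k)$ and is at most half filled.
By \eqref{iso}, $\sV(X_0)\le Csr^{d-1}\le\delta r^d$.
So every $X_j$ satisfies \eqref{T1}.

Suppose that \eqref{ind} fails for $k+1$.
As $X(t_{k+1})=X_J$ and $\delta<2^{-d}$, condition \eqref{T3} holds for $X_J$, and therefore for every $X_j$.
In particular $\sT(X_J)\ge1$, while $\sT(X_0)<r^{d+2}=r^{J/8}$.
Hence $\sT(X_{j+1})\ge r^{-1/8}\sT(X_j)$ for some $j<J$, and the pair $(X_j,X_{j+1})$ gives a thin part.
This contradiction completes the induction step.

Thus \eqref{ind} holds for the first $k$ with $r_k^{d-1}<D/2$.
The connected set $R$ meets more than $D$ parallel coordinate hyperplanes, and each of them contains a point of $\partial R$.
By \eqref{sums}, at most $C_*L$ of them meet $\bigcup_aB(x_a,t_ks_a)$.
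So $D\le C_*L+D/2$, which is false if $D/L$ is large.
\end{proof}

The next two sections prove the following estimate.

\begin{Prop}\label{main}
One can choose $\epsilon$, $\delta$ and then $C_1$ so that for every scale $r$ with $r^{d-1}\ge C_1L$,
\[ Q_n(\text{there is a thin part at scale }r)\le\exp(-c\beta r^{d-1}). \]
\end{Prop}

\section{Cutting and repairing}

Fix a path $\omega$ with a thin part at a scale $r=r_k$ such that $r^{d-1}\ge C_1L$.
We use the notation of Definition \ref{thin}, write $\theta=\theta_k$, and put
\[ w:=\lceil r/\epsilon\rceil,\qquad b:=\begin{cases}\lceil r\rceil&\text{if }\sT(X)\ge r^{d+1/2},\\ \lceil r^{3/4}\rceil&\text{otherwise.}\end{cases} \]
We will cut along a grid of mesh $w$ and repair the trace within distance $b$ of the grid.
The second value of $b$ ensures that the repair uses fewer steps than the cut removes.
By \eqref{sums}, $w\le\theta s_a$ for all $a$.

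\subsection{Choice of the grid}

Let $G$ be a grid of mesh $w$ with shift $u$, and let $t'\in[t,t+\theta]$.
Let $g(x)$ be the distance from $x$ to $G$.
The \emph{cells} are the cubes $u+wz+\{0,\dots,w\}^d$, $z\in\Z^d$.
Every lattice edge lies in a cell, and distinct cells meet only in their faces, which lie in $G$.

Let $I_a$ be the union of the cells which meet $B(x_a,t's_a)$.
It is a box, with diameter $h_a\le C_*s_a$.
A cell which meets none of the cubes $B(x_a,t's_a)$ is called \emph{outer}.
Let $O$ be the union of the outer cells. Then
\[ X'\subset O\subset X,\qquad\omega_0,\omega_n\notin O. \]
Write $a'\prec a$ if $a'\ne a$, $s_{a'}\le s_a$ and $I_{a'}$ meets $\partial I_a$. Finally, let
\[ m_a:=\sP\left(X\cap G\cap\{x:t's_a<|x-x_a|\le t's_a+2w\}\right). \]

\begin{Lem}\label{grid}
If $C_1$ is large in terms of $\epsilon$ and $\delta$, then $G$ and $t'$ can be chosen so that
\begin{gather}
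\sP(X\cap\{g\le b\})+\sV(X\cap\{g=0\text{ or }g=b\})\le C\epsilon r^{d-1},\label{G1}\\
\sP(X\cap G)\le Cr^{d-2},\qquad\sT(X\cap G)\le C\epsilon\beta b\,r^{d-1},\label{G2}\\
\sV(X\cap\{g\le b\})\le Cr^{-1/8}\sT(X'),\qquad\sT(X'\cap\{g\le b\})\le C\epsilon\sT(X'),\label{G3}\\
\sum_ah_a(m_a+3)^{1-1/d}+\sum_{a'\prec a}(h_a+h_{a'})\le\epsilon r^{d-1}.\label{G4}
\end{gather}
\end{Lem}

\begin{proof}
Choose $u\in\{0,\dots,w-1\}^d$ and $t'$ independently and uniformly.
By Markov's inequality it suffices to bound the expectations of the six left-hand sides.

For a fixed $x$, the event $g(x)\le b$ has probability at most $Cb/w\le C\epsilon$, and the event $g(x)\in\{0,b\}$ has probability at most $C/w$.
With \eqref{T1}, this handles \eqref{G1}, the first part of \eqref{G2} and the second part of \eqref{G3}.
For both values of $b$ we have
\[ \frac{\sT(X)}{wb}\le\epsilon\beta r^{d-1},\qquad\frac bw\,\sV(X)\le Cr^{-1/4}\,\sT(X). \]
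For the second inequality, use $\sV(X)\le r^d$ if $b=\lceil r\rceil$, and $\sV(X)\le\sT(X)$ otherwise.
With \eqref{T2}, this handles the rest of \eqref{G2} and \eqref{G3}.

The mean of $m_a$ is at most
\[ r^{d-1}\cdot\frac dw\cdot\frac{2w}{\theta s_a}=\frac{2d\,r^{d-1}}{\theta s_a}. \]
If $a'\prec a$, then $t's_a$ is within $C_*s_{a'}$ of $|x_a-x_{a'}|$, which has probability at most $C_*s_{a'}/(\theta s_a)$.
By Jensen's inequality and \eqref{sums}, the mean of the left-hand side of \eqref{G4} is at most
\[ C_*\left(L+L^{1/d}\left(\frac{r^{d-1}}{\theta}\right)^{1-1/d}+\frac L\theta\right)\le C_*r^{d-1}\left(\frac L{r^{d-1}}\right)^{1/(2d)}, \]
where we used $\theta\ge(L/r^{d-1})^{1/(2d)}$.
This is at most $\epsilon r^{d-1}/10$ if $C_1$ is large.
\end{proof}

\subsection{Strands and their frames}

Fix such $G$ and $t'$, and let $O^\circ:=O\cap\{g\ge b\}$.
For small $\epsilon$, \eqref{G3} and \eqref{T3} give
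\begin{equation}\label{core}
\sT(O^\circ)\ge\tfrac12\sT(X')\ge\tfrac12(r/2)^{d-1}.
\end{equation}
A \emph{deep excursion} is a path which has both ends in $G$, has all its other vertices in $O\setminus G$, and visits $O^\circ$.
Its ends lie in $O\cap G$.
Every visit of $\omega$ to $O^\circ$ belongs to a deep excursion of $\omega$.
Let $N\ge1$ be the number of these excursions.
Deleting them leaves $N+1$ paths, possibly of length zero, which we call \emph{strands}.

\begin{Lem}[Repair]\label{repair}
Let $\epsilon$ be small.
There are frames $\Sigma_1,\dots,\Sigma_q$ meeting $R$, with $q\le Cr^{d-2}$ and total size at most $\Lambda:=C\epsilon r^{d-1}$, and an assignment of strands to frames, with the following properties.
\begin{enumerate}
\item[(i)] Both ends of each strand lie in its frame. Strands with a common vertex are assigned to the same frame.
\item[(ii)] If $A_i$ is the union of $W(\Sigma_i)$ and the traces of the strands assigned to $\Sigma_i$, then
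\[ \sum_iH(A_i)\le H(R)-\sP(X')+C\Lambda. \]
\item[(iii)] $2\Lambda+\sum_i\sum_{x\in\Sigma_i}\ell(\rho(x))\le\sT(O^\circ)$.
\end{enumerate}
In addition, there are at most $Cr^{d-2}$ frames meeting $R$, of total size at most $Cr^{d-1}$, such that the union $W^*$ of their bodies contains $R\cap O$ and satisfies $|W^*|\le C\delta r^d$.
\end{Lem}

\begin{proof}
\emph{Step 1: the damaged region.}
Let $Y:=R\cap O\cap\{g\le b\}$, and let $Y_1,\dots,Y_m$ be the components of $Y$ which meet $G$.
Every vertex of a strand which lies in $O$ belongs to some $Y_j$.
To see this, follow the strand until it is on $G$; meanwhile it stays in $O\setminus O^\circ$.

A face of an outer cell is connected, lies in $O\cap G$, and has more than $(r/\epsilon)^{d-1}$ points.
By \eqref{G1} it is not contained in $R$.
Hence, if $Y_j$ meets such a face, it contains a point of $\partial R$ in that face.
This has two consequences.
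First, $m\le\sP(X\cap G)\le Cr^{d-2}$.
Second, at most $m_a$ of the sets $Y_j$ meet $I_a$.
Indeed, a point of $O\cap I_a$ lies in a face of an outer cell all of whose points $x$ satisfy $t's_a<|x-x_a|\le t's_a+2w$.

A point of $\partial Y$ belongs to $\partial R$ or has $g\in\{0,b\}$.
So $|\partial Y|+|Y|/w\le C\epsilon r^{d-1}$, by \eqref{G1} and \eqref{T1}.
Applying Lemma \ref{frame} to each $Y_j$, we obtain frames $\Sigma(Y_j)\supset Y_j\cap G$ of total size at most $C\epsilon r^{d-1}$.

\emph{Step 2: linking.}
Retain only the boxes $I_a$ which are maximal under inclusion, keeping one index for each.
Divide the retained boxes and the sets $Y_j$ into \emph{classes}, namely the components of their intersection graph.
The unions of distinct classes are disjoint.

Two adjacent points of $R$, one of which is on a strand, lie in a common retained box or a common $Y_j$.
Indeed, if a cell containing both is not outer, it lies in a retained box.
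If it is outer, the point on the strand lies in some $Y_j$ and has $g<b$, so the other point lies in $Y_j$ too.
Since each strand has an end in $O\cap G$, it follows that each strand lies in the union of one class, and this class contains some $Y_j$.

Any $j$ points in a box of diameter $h$ lie in a connected set of at most $Chj^{1-1/d}$ points (see \cite{F}).
One may repeatedly join the closest two points and forget one of them.
For each retained box $I_a$, take such a connected set through $x_a$, through one point of each nonempty $Y_j\cap I_a$, and through those of $\omega_0,\omega_n$ which lie in $I_a$.
Note that $Y_j\cap I_a\subset Y_j\cap G\subset\Sigma(Y_j)$.
If two retained boxes meet, then $a'\prec a$ for a suitable ordering of their indices, and we join their centers by a shortest path.
By \eqref{G4}, all these links have at most $C\epsilon r^{d-1}$ points in total.

For each class containing some $Y_j$, the union of its frames $\Sigma(Y_j)$ and its links is connected.
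Giving radius $0$ to the new points, we obtain the frames $\Sigma_1,\dots,\Sigma_q$, with $q\le m$.
Assign each strand to the frame of its class.
An end of a strand is $\omega_0$, $\omega_n$ or a point of some $Y_j\cap G$, so (i) holds.

\emph{Step 3: energy.}
The points of $W(\Sigma_i)$ contribute at most $C\|\Sigma_i\|$ to $H(A_i)$.
Let $x\in A_i\setminus W(\Sigma_i)$.
Then $x$ is on a strand assigned to $\Sigma_i$ and lies in no $Y_j$, so $x\notin O$.
Hence no neighbor of $x$ lies in $O\setminus G$.
Every neighbor of $x$ in $R$ is therefore on a strand, and this strand belongs to the same class.
Thus $e_{A_i}(x)\le e_R(x)$.
Each such $x$ occurs for only one $i$.
The total contribution of these points is at most $H(R)-\sP(O)$, which proves (ii).

\emph{Step 4: length.}
By Lemmas \ref{cube} and \ref{frame} and by \eqref{G3}, the double sum in (iii) is at most
\[ C|Y|\log n\le Cr^{-1/8}(\log n)\,\sT(X'). \]
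Now (iii) follows from \eqref{core}.

\emph{Step 5: the set $W^*$.}
Since $R$ is connected and $\omega_0\notin O$, every component of $R\cap O$ meets $G$, and so contains some $Y_j$.
Moreover,
\[ |\partial(R\cap O)|\le\sP(X)+\sV(X\cap G)\le Cr^{d-1},\qquad|R\cap O|\le\delta r^d. \]
Apply Lemma \ref{frame} to each component.
\end{proof}

\section{Reassembling the pieces}

In this section we prove Proposition \ref{main}.
We will join the strands along their frames to form loops.
Forgetting where the strands end loses information, but each deleted excursion has weight of order $1/b$, and this pays for the loss.

For each path with a thin part at scale $r$, fix the objects of Section 4.
Let $\eta(v)$ and $\eta'(v)$ be the numbers of strands which start and end at $v$, respectively.
Reversing the path exchanges $\eta$ and $\eta'$, and preserves the weight, the energy and all conclusions of Section 4.
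At the cost of a factor $2$, and allowing the starting point to be anywhere in $B(0,n)$, we may assume that $\prod_v\eta(v)!\le\prod_v\eta'(v)!$.

Let $\kappa_v:=\lceil(\eta(v)+\eta'(v))/2\rceil$.
Then $\eta(v)!\,\eta'(v)!\le4^{\kappa_v}(\kappa_v!)^2$ and $\sum_v\kappa_v\le2(N+1)$. Hence
\begin{equation}\label{fact}
\prod_v\eta(v)!\le\prod_v2^{\kappa_v}\kappa_v!\le16^{N+1}\prod_{v:\,\kappa_v\ge1}(\kappa_v-1)!.
\end{equation}

A path is of the \emph{first kind} if the first alternative of \eqref{T3} holds, and of the \emph{second kind} otherwise.
Its \emph{type} consists of its kind, its endpoints, $G$, $O$, $b$, $N$, the frames $\Sigma_1,\dots,\Sigma_q$, and, for the second kind only, the set $W^*$.
The set $O$ is determined by $G$ and at most $C_*\log n$ boxes.
By \eqref{count}, the numbers of types of the two kinds are at most
\begin{equation}\label{types}
\exp(C\epsilon r^{d-1})\qquad\text{and}\qquad\exp(Cr^{d-1}),
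\end{equation}
respectively.

Fix a type, and let $\Omega$ be the set of paths of this type. Put
\[
\begin{array}{lll}
\lambda:=0,&\Gamma:=\beta(r/2)^{d-1}&\text{for the first kind},\\[2pt]
\lambda:=c\delta^{-2/d}r^{-2},\quad&\Gamma:=\tfrac12\lambda\epsilon\beta(r/2)^{d+1}\quad&\text{for the second kind}.
\end{array}
\]
Here $c$ is small enough that \eqref{khas} gives $\sup_x\E^x[\exp(\lambda N_{W^*})]\le2$.
By \eqref{core}, every path of $\Omega$ satisfies $\beta\sP(X')+\lambda\sT(O^\circ)\ge\Gamma$.

Below, $\cS$ ranges over the multisets of directed strands of paths in $\Omega$, and $\Omega(\cS)$ is the set of paths in $\Omega$ with strands $\cS$.
For each $\cS$, fix an assignment satisfying Lemma \ref{repair}(i) which minimizes $\sum_iH(A_i)$, and call the minimum $E(\cS)$.
By Lemma \ref{repair}(ii),
\begin{equation}\label{split}
\sum_{\omega\in\Omega}\mu(\omega)e^{-\beta H([\omega])}\le e^{C\beta\Lambda-\Gamma}\sum_{\cS}e^{-\beta E(\cS)}\sum_{\omega\in\Omega(\cS)}\mu(\omega)e^{\lambda\sT(O^\circ)}.
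\end{equation}
Let $\sym(\cS)$ be the product of the factorials of the multiplicities in $\cS$, and let
\[ \pi(\cS):=\frac{\prod_v\eta(v)!}{\sym(\cS)}\prod_{\sigma\in\cS}\mu(\sigma), \]
where the last product counts multiplicity.

\begin{Lem}[The deleted excursions]\label{deleted}
For every $\cS$,
\[ \sum_{\omega\in\Omega(\cS)}\mu(\omega)e^{\lambda\sT(O^\circ)}\le(2/b)^N\pi(\cS). \]
\end{Lem}

\begin{proof}
For a deep excursion $\gamma$, let $\tau(\gamma)$ be its number of visits to $O^\circ\cap W^*$, with $\tau:=0$ for the first kind.
A deep excursion from $x\in G$ leaves a hyperplane of $G$ through $x$, and reaches distance $b$ from it before returning.
By the gambler's ruin estimate, and the strong Markov property at the first visit to $O^\circ$,
\[ \sum_{\gamma\text{ from }x}\mu(\gamma)e^{\lambda\tau(\gamma)}\le2/b. \]

Label the strands of $\cS$, and run the following procedure from the prescribed starting point.
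Choose uniformly an unused strand starting at the current vertex, and follow it.
If strands remain, follow a deep excursion $\gamma$ with probability $(b/2)\mu(\gamma)e^{\lambda\tau(\gamma)}$, and repeat.
The procedure fails with the leftover probability, and also when no unused strand starts at the current vertex.

Each $\omega\in\Omega(\cS)$ has $\sym(\cS)$ labelings.
Each labeling is produced with probability
\[ \frac{(b/2)^N}{\prod_v\eta(v)!}\cdot\frac{\mu(\omega)e^{\lambda\sT(O^\circ)}}{\prod_{\sigma\in\cS}\mu(\sigma)}. \]
These probabilities sum to at most one.
\end{proof}

We need a classical bound on the number of Eulerian circuits; compare \cite{LV}.

\begin{Lem}\label{euler}
Consider a connected multigraph with labeled half-edges and degrees $2j_v\ge2$.
It has at least $\prod_v(j_v-1)!$ Eulerian circuits starting with a prescribed directed edge.
\end{Lem}

\begin{proof}
Encode a circuit by the pairings of half-edges which it induces at the vertices.
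There is at least one circuit.
Any circuit splits into $j_v$ closed trails at $v$.
Their $(j_v-1)!$ cyclic orders give circuits with distinct pairings at $v$ and unchanged pairings elsewhere.
Finally, if each element of a nonempty subset of a product agrees off coordinate $v$ with at least $n_v$ elements of the subset, for every $v$, then the subset has at least $\prod_vn_v$ elements.
This follows by induction on the number of coordinates.
\end{proof}

\begin{Lem}[The retained strands]\label{retained}
We have
\[ (2/b)^N\sum_{\cS}\pi(\cS)e^{-\beta E(\cS)}\le\exp\left(C\sqrt\epsilon\,\beta r^{d-1}\right)Z_n. \]
\end{Lem}

\begin{proof}
\emph{Step 1: forming loops.}
Fix a spanning tree of each $\Sigma_i$, and a directed edge in each tree.
Given $\cS$, form a multigraph on $\Sigma_i$ as follows.
Each strand assigned to $\Sigma_i$ is an edge between its two ends.
Add one copy of a tree edge if its removal from the tree leaves an odd number of strand ends on each side, and add two copies otherwise.
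This multigraph is connected and has even degrees.
At most $2\Lambda$ copies of tree edges are used in total.

All strand ends at a given vertex belong to the same multigraph.
By Lemma \ref{euler} and \eqref{fact}, there are at least $16^{-N-1}\prod_v\eta(v)!$ ways to choose an Eulerian circuit in each multigraph, starting with a specified copy of the fixed edge.
Each choice gives lattice loops $\gamma_1,\dots,\gamma_q$ with prescribed starting points, such that $\Sigma_i\subset[\gamma_i]$ and
\[ \prod_i\mu(\gamma_i)\ge(2d)^{-2\Lambda}\prod_{\sigma\in\cS}\mu(\sigma),\qquad\sum_iH([\gamma_i]\cup W(\Sigma_i))=E(\cS). \]

\emph{Step 2: multiplicity.}
An \emph{instant} is a pair consisting of an index $i$ and a time of $\gamma_i$.
Order the instants lexicographically.
For each strand, in order of traversal, record
\begin{itemize}
\item the instant at which its traversal ends,
\item the number of tree steps since the preceding strand of that loop, or since the start of the loop if there is none,
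\item whether it is traversed forwards or backwards.
\end{itemize}
The loops and the record determine $\cS$.
They determine the circuits up to permuting identical strands and copies of tree edges, that is, up to at most $2^\Lambda\sym(\cS)$ choices.

We count the records for given loops.
By Lemma \ref{repair}(iii), the loops have total length at most $n$, so there are at most $2n$ instants.
All but at most two of the recorded instants are visits to $O\cap G$.
The loops make at most $\sT(X\cap G)+2\Lambda+q$ such visits.
So, after choosing the two exceptional instants, the recorded instants form a weakly increasing sequence in a set of at most $M$ elements, where $M:=\lceil C\epsilon\beta b\,r^{d-1}\rceil$ by \eqref{G2}.
The number of records is therefore at most
\[ (2n)^2\binom{M+N+1}{N+1}\,2^{2\Lambda+N+1}\,2^{N+1}. \]
We use $\binom{M+j}{j}z^j\le(1-z)^{-M-1}$ with $z=128/b$ and $j=N+1$. This gives
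\[ (2/b)^N\,64^{N+1}\binom{M+N+1}{N+1}\le b\,e^{CM/b}. \]
Combining these bounds with Step 1,
\begin{equation}\label{loops}
(2/b)^N\sum_{\cS}\pi(\cS)e^{-\beta E(\cS)}\le e^{C\epsilon\beta r^{d-1}}\sum_{(\gamma_i)}\prod_i\mu(\gamma_i)e^{-\beta H([\gamma_i]\cup W(\Sigma_i))},
\end{equation}
where the last sum is over the distinct tuples of loops which arise.

\emph{Step 3: superposing the clusters.}
For each $i$ and each $x\in\Sigma_i$, in a fixed order, insert into $\gamma_i$ a loop from $x+\mathcal L_{\rho(x)}$.
The new loop has trace $[\gamma_i]\cup W(\Sigma_i)$.
The insertion is injective, and by Lemma \ref{cube} the choices of inserted loops have total weight at least $e^{-C\Lambda}$.

Let $n_1,\dots,n_q$ be the lengths of the new loops.
The deleted excursions had total length between $\sT(O^\circ)$ and $\sT(X)$.
By Lemma \ref{repair}(iii) and \eqref{T1},
\[ 0\le n_0:=n-(n_1+\dots+n_q)\le\epsilon\beta r^{d+1}. \]
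Thus the last sum in \eqref{loops} is at most $e^{C\Lambda}\sum Z_{n_1}\cdots Z_{n_q}$, where we sum over at most $(n+1)^q$ such vectors of lengths.

\emph{Step 4: subadditivity.}
By \eqref{super} and Corollary \ref{Zlow},
\[ Z_{n_1}\cdots Z_{n_q}\le\frac{Z_n}{Z_{n_0}}\le Z_n\exp\left(C\epsilon^{(d-1)/(d+1)}\beta r^{d-1}\right). \]
Since $(d-1)/(d+1)\ge1/2$ and $q\log(n+1)\le\epsilon r^{d-1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By \eqref{split} and Lemmas \ref{deleted} and \ref{retained},
\[ Z_n^{-1}\sum_{\omega\in\Omega}\mu(\omega)e^{-\beta H([\omega])}\le\exp\left(C\sqrt\epsilon\,\beta r^{d-1}-\Gamma\right). \]
Sum over the types, using \eqref{types} and $\beta\ge\beta_0$.
The probability of a thin part at scale $r$ is at most
\[ 2\exp\left(-(2^{1-d}-C\sqrt\epsilon)\beta r^{d-1}\right)+2\exp\left(-(c\epsilon\delta^{-2/d}-C)\beta r^{d-1}\right). \]
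First choose $\epsilon$ so small that Section 4 applies and $C\sqrt\epsilon\le2^{-d}$.
Then choose $\delta$ so that $c\epsilon\delta^{-2/d}\ge C+1$.
Finally choose $C_1$ as in Lemma \ref{grid}.
\end{proof}

\section{Diameter of the trace}

Now $\epsilon$ and $\delta$ are fixed, so all constants depend only on $d$ and $\beta_0$.

\begin{proof}[Proof of Theorem \ref{tail}]
Since $H(R_n)\ge|\partial R_n|\ge\diam R_n$, Proposition \ref{apriori} with $u=\max\{D,C_0L^{d-1}\}$ gives
\[ Q_n\left(\diam R_n\ge D,\ H(R_n)>C_0L^{d-1}\right)\le e^{-\beta D/2}. \]
If $D/L$ exceeds a suitable constant, then by Propositions \ref{exist} and \ref{main},
\[ Q_n\left(\diam R_n\ge D,\ H(R_n)\le C_0L^{d-1}\right)\le\sum_{k:\,r_k^{d-1}\ge D/2}e^{-c\beta r_k^{d-1}}\le2e^{-c\beta D/2}. \]
This proves the upper bound.

Adding one point to a set changes its energy by at most $2d$.
Hence $Z_n\le e^{2d\beta D}Z_{n-D}$.
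By considering paths whose last $D$ steps all have a prescribed direction,
\[ Q_n(\diam R_n\ge D)\ge(2d)^{-D}e^{-2d\beta D}\,\frac{Z_{n-D}}{Z_n}\ge e^{-C\beta D}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
Theorem \ref{tail} bounds the diameter from above, and Proposition \ref{apriori} bounds the volume from below.
The other two bounds follow from $|R_n|\le(1+\diam R_n)^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Let $p_t$ be the Poisson distribution with mean $2dt$.
Under $\widetilde Q_t$, the number of jumps equals $n$ with probability proportional to $p_t(n)Z_n$.
Given this number, the jump chain has law $Q_n$ in the vertex case.
The $p_t$-mass outside $[dt,4dt]$ is at most $e^{-ct}$ for large $t$.
We always have $Z_n\le1$, and $Z_n\ge e^{-o(t)}$ uniformly on this interval by Corollary \ref{Zlow}.
So the number of jumps lies in $[dt,4dt]$ with $\widetilde Q_t$-probability tending to one, and Theorem \ref{cond} applies.
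\end{proof}

\begin{Rem}
(i) The condition $r^{d-1}\ge C_1L$ enters through \eqref{G4}: joining the two ends of a deleted filament may cost order $L$.
For this reason our argument does not exclude filaments whose length is a small multiple of $L$.

(ii) Two variants defined through local times are also considered in \cite{BY}.
We have not treated them, and it would be interesting to extend Theorem \ref{cond} to them.
\end{Rem}

\end{document}
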